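\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathscr{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Haldane's formula in Cannings models:\\ A necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Cannings models with an arbitrary exchangeable paintbox and any selective advantage $s_N\to0$, we determine exactly when the fixation probability of a single beneficial mutant obeys Haldane's formula $\pi_N\sim 2s_N/\rho_N^2$. It does so if and only if $Ns_N/\rho_N^2\to\infty$ and the weights satisfy a Lindeberg condition. Here $N$ is the population size and $\rho_N^2$ is asymptotically the offspring variance. For Dirichlet-type weights with a finite second moment, the formula thus holds on the whole range $N^{-1}\ll s_N\ll1$. This includes the case $s_N=N^{-1/2}$ conjectured by Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger. The Lindeberg condition also yields Kimura's formula, uniformly in the initial number of mutants. Finally, we find the relation that replaces Haldane's formula for Dirichlet-type weights with finite mean and infinite variance. It shows that Haldane's formula can fail for such weights within the domain of attraction of Kingman's coalescent.
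\end{abstract}

\section{Introduction}

How likely is a single mutant with a small selective advantage $s$ to take over a large population? The classical answer, due to Haldane \cite{Haldane}, is $2s/\rho^2$, where $\rho^2$ is the offspring variance. It comes from replacing the mutant subpopulation by a slightly supercritical branching process. A diffusion approximation leads instead to Kimura's formula \cite{Kimura}
\begin{equation}\label{Kimura0}
\frac{1-e^{-2sk/\rho^2}}{1-e^{-2sN/\rho^2}}
\end{equation}
for $k$ mutants in a population of size $N$. In the Wright-Fisher model such approximations can be controlled by exponential sub- and supermartingales; see \cite{CAMR} and the references there. For the exchangeable models of Cannings \cite{Cannings}, Lessard and Ladret \cite{LL} computed the derivative of the fixation probability at $s=0$ for fixed $N$.

The joint limit $N\to\infty$, $s=s_N\to0$ was studied by Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger. In their Cannings models the parents are sampled according to random weights $W_1,\dots,W_N$, called the \emph{paintbox}. They proved Haldane's formula in the following situations, with $\eta>0$ fixed.
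\begin{itemize}
\item In \cite{strong}, for $N^{-1/2+\eta}\le s_N\le N^{-\eta}$. The weights are of \emph{Dirichlet type}, that is, normalised i.i.d.\ copies of a random variable $Y$, and $Y$ has an exponential moment.
\item In \cite{weak}, for $N^{-1+\eta}\le s_N\le N^{-2/3-\eta}$, if $\E[W_1^2]=\rho^2N^{-2}+O(N^{-3})$ and $\E[W_1^3]=O(N^{-3})$. Under bounds on moments of growing order, the range extends up to $N^{-1/2-\eta}$.
\end{itemize}
Three problems are posed in \cite[Sections 1 and 3]{strong}. The first is the conjecture that the formula holds for $s_N\sim N^{-1/2}$. The second asks for a proof under $\E[Y^4]<\infty$. The third asks whether the formula holds, under moderate selection, for all Dirichlet-type weights whose neutral genealogy is attracted by Kingman's coalescent.

Our main result, Theorem \ref{ThmHaldane}, is a necessary and sufficient condition for Haldane's formula. It applies to every sequence of paintboxes and every sequence $s_N\to0$. It proves the conjecture and shows that $\E[Y^2]<\infty$ is enough. Theorem \ref{ThmKimura} establishes \eqref{Kimura0} with a relative error that vanishes uniformly in $k$, with no lower bound on $s_N$. Theorem \ref{ThmDirichlet} treats every $Y$ with finite mean and answers the third problem in the negative.

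For offspring distributions with tail index $\alpha\in(1,2)$, Okada and Hallatschek \cite{OH} predicted a fixation probability of order $s_N^{1/(\alpha-1)}$. Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP} proved this, with the constant, for a continuous-time model with Beta-distributed reproduction events. They also report a corresponding result of Birkner, Dahmer and Eldon for a discrete model with sampling without replacement. The analogue for paintboxes is a special case of Theorem \ref{ThmDirichlet}, which needs no regularity of the tail.

We start from the duality of \cite{weak}, which builds on \cite{KN,GS} and expresses the fixation probability through the equilibrium of a branching-coalescing chain. As in \cite{BBDP}, we insert test functions into the stationarity equation of the dual chain, and as there, a linear function gives the upper bound. For the lower bound we use the harmonic numbers. A related test function of logarithmic type was used by Foucart \cite{Foucart} to prove recurrence of the dual of the $\Lambda$-Wright-Fisher process. The main new ingredients are two occupancy inequalities (Lemma \ref{LemHarmonic}). They hold for every weight vector, which is why no moment assumptions are needed.

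\section{A class of Cannings models with selection}

We recall the model and its dual from \cite{weak,strong}.

\subsection{The paintbox}

Let $N\ge2$. A \emph{paintbox} is an exchangeable random vector $\W=(W_1,\dots,W_N)$ of non-negative weights with sum $1$. Every generation uses an independent copy of $\W$. In the neutral model the $N$ children choose their parents independently given $\W$, and parent $i$ is chosen with probability $W_i$. We put
\[
\xi_N:=NW_1,\qquad \rho_N^2:=\E[\xi_N^2]\in[1,N],\qquad
c_N:=\E\Big[\sum_{i}W_i^2\Big]=\frac{\rho_N^2}{N},\qquad
d_N:=\E\Big[\sum_iW_i^3\Big].
\]
The neutral offspring variance is $(1-\frac1N)\rho_N^2$, and $c_N$ and $d_N$ are the probabilities that two, respectively three, given children have the same parent. M\"ohle's condition \cite{Moehle} for convergence of the neutral genealogy to Kingman's coalescent reads $d_N=o(c_N)$.

The weights are \emph{of Dirichlet type} if $W_i=Y_i/(Y_1+\dots+Y_N)$, where $Y_1,Y_2,\dots$ are independent copies of a strictly positive random variable $Y$ whose law does not depend on $N$.

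\subsection{The Cannings frequency process}

Each individual is either beneficial or of wildtype, and children inherit the type of their parent. Selection of strength $s_N\in(0,1)$ multiplies the weight of each wildtype individual by $1-s_N$. Let $X_g$ be the number of beneficial individuals in generation $g$. Given $X_g=k$ and the paintbox, $X_{g+1}$ is $\mathrm{Bin}(N,P_k)$-distributed, where
\begin{equation}\label{Pk}
P_k:=\frac{B_k}{B_k+(1-s_N)(1-B_k)},\qquad B_k:=W_1+\dots+W_k .
\end{equation}
The states $0$ and $N$ are absorbing. From any state one of them is hit in one step with probability at least $2^{1-N}$, so absorption is certain. We write
\[
\pi_N(k):=\PP(X_g=N\text{ eventually}\mid X_0=k),\qquad \pi_N:=\pi_N(1).
\]

\subsection{The Cannings ancestral selection process}\label{SecCASP}

The \emph{Cannings ancestral selection process} (CASP) is a Markov chain on $\{1,\dots,N\}$. A transition from the state $a$ consists of two steps. In the \emph{branching step}, $a$ is replaced by a sum $H$ of $a$ independent geometric variables, each taking the value $j\ge1$ with probability $(1-s_N)s_N^{j-1}$. In the \emph{coalescence step}, $H$ balls are thrown into $N$ boxes according to an independent copy of $\W$. The new state is the number of occupied boxes.

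\section{Main results}

For every $N$ let a paintbox and a number $s_N\in(0,1)$ be given. No relation between the paintboxes for different $N$ is assumed. Limits are taken as $N\to\infty$, and all statements and proofs apply equally along subsequences. We write $\E[X;E]$ for $\E[X\1_E]$.

\begin{definition}[Moderate selection, Lindeberg condition]
Selection is \emph{moderate} if
\begin{equation}\label{M}\tag{M}
s_N/c_N\to\infty .
\end{equation}
With $t_N:=(s_N+c_N)/\rho_N^2$, the \emph{Lindeberg condition} is
\begin{equation}\label{L}\tag{L}
\frac1{\rho_N^2}\,\E\big[\xi_N^2;\ t_N\xi_N>\eps\big]\to0\qquad\text{for every }\eps>0 .
\end{equation}
\end{definition}

\begin{remark}
Condition \eqref{M} says that selection acts faster than genetic drift. Under \eqref{M} we have $1/t_N\sim\rho_N^2/s_N$, which according to Haldane's formula is the order of the number of copies a mutant needs to become established. Condition \eqref{L} then says that single families of this size contribute a negligible part of the variance. If $s_N=O(c_N)$, then \eqref{L} is equivalent to M\"ohle's condition; see Lemma \ref{LemLindeberg}.
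\end{remark}

\begin{thm}[Haldane's formula]\label{ThmHaldane}
Let $s_N\to0$. Then
\begin{equation}\label{Haldane}
\pi_N\sim\frac{2s_N}{\rho_N^2}
\end{equation}
holds if and only if both \eqref{M} and \eqref{L} hold.
\end{thm}

\begin{corollary}[Finite variance]\label{CorFinite}
Let $s_N\to0$ and let $(\xi_N^2)$ be uniformly integrable. Then \eqref{L} holds, and \eqref{Haldane} is equivalent to $Ns_N\to\infty$. This applies to all Dirichlet-type weights with $\E[Y^2]<\infty$, and for these $\rho_N^2\to\E[Y^2]/\E[Y]^2$.
\end{corollary}

Corollary \ref{CorFinite} contains the results of \cite{weak,strong} quoted in the Introduction. The next theorem covers all initial states and includes weak selection.

\begin{thm}[Kimura's formula]\label{ThmKimura}
Let $s_N\to0$. If \eqref{L} holds, then
\begin{equation}\label{Kimura}
\max_{1\le k\le N}\bigg|\,\pi_N(k)\,\frac{1-e^{-2s_NN/\rho_N^2}}{1-e^{-2s_Nk/\rho_N^2}}-1\bigg|\to0 .
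\end{equation}
Conversely, if $\liminf s_N/c_N>0$, then \eqref{Kimura} implies \eqref{L}.
\end{thm}

The method also gives explicit bounds. The first one shows that, as $s_N\to0$, Haldane's formula can fail only by underestimating $\pi_N$.

\begin{proposition}[Bounds for fixed $N$]\label{PropExplicit}
For every $N$, every paintbox and every $s_N\in(0,1)$,
\begin{equation}\label{lower}
\pi_N\ge(1-s_N)\frac{2s_N}{\rho_N^2}.
\end{equation}
Put $\kappa_N:=\E[\xi_N^3]/\rho_N^4$. If $\kappa_N(s_N+c_N)<1$, then also
\begin{equation}\label{upper}
\pi_N\le\frac{1-s_N}{1-\kappa_N(s_N+c_N)}\Big(\frac{2s_N}{\rho_N^2}+\frac2N\Big).
\end{equation}
In particular, $\pi_N=2s_N/\rho_N^2+O(s_N^2+N^{-1})$ whenever $\sup_N\E[\xi_N^3]<\infty$.
\end{proposition}

We turn to Dirichlet-type weights with possibly infinite variance. If the mean is finite, we may normalise it to $\E[Y]=1$. We then put
\begin{equation}\label{Psi}
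\Psi(x):=\frac{\E[e^{-xY}-1+xY]}{x}=\int_0^\infty(1-e^{-xy})\,\PP(Y>y)\,dy,\qquad x>0 .
\end{equation}

\begin{thm}[Dirichlet-type weights with finite mean]\label{ThmDirichlet}
Let the weights be of Dirichlet type with $\E[Y]=1$. If $s_N\to0$ and $s_N/\Psi(1/N)\to\infty$, then
\begin{equation}\label{PsiEq}
\Psi(\pi_N)\sim s_N .
\end{equation}
\end{thm}

If $\E[Y^2]<\infty$, then $\Psi(x)\sim x\,\E[Y^2]/2$ as $x\to0$, and \eqref{PsiEq} is Haldane's formula.

\begin{corollary}[Infinite variance]\label{CorInfinite}
Let the weights be of Dirichlet type with $\E[Y]=1$, and let $C>0$.
\begin{itemize}
\item[a)] If $\PP(Y>y)\sim Cy^{-2}$ as $y\to\infty$ and $N^{-1}\log N\ll s_N\ll1$, then
\[
\pi_N\sim\frac{s_N}{C\log(1/s_N)}\sim\frac{\log N}{\log(1/s_N)}\cdot\frac{2s_N}{\rho_N^2}.
\]
\item[b)] If $\PP(Y>y)\sim Cy^{-\alpha}$ with $1<\alpha<2$ and $N^{1-\alpha}\ll s_N\ll1$, then
\[
\pi_N\sim\Big(\frac{(\alpha-1)s_N}{C\,\Gamma(2-\alpha)}\Big)^{1/(\alpha-1)} .
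\]
\item[c)] Whenever $\E[Y^2]=\infty$, there is a sequence $s_N\to0$ satisfying \eqref{M} with $\pi_N\rho_N^2/s_N\to\infty$.
\end{itemize}
\end{corollary}

The proofs are in Section \ref{SecProofs}, and their plan is as follows. By duality, $N\pi_N$ is the mean of the CASP in equilibrium. In equilibrium, what a test function gains on average in the branching step it loses in the coalescence step. For the function $a\mapsto a$ the expected loss is convex in the number of balls, so Jensen's inequality bounds the mean from above.

For the function $h(a)=1+\frac12+\dots+\frac1{a-1}$ the expected gain is exactly $-\log(1-s_N)$, whatever the state. We bound the expected loss from above in two ways: by a linear function of the number of balls, and by a concave one. Both bound the mean from below. The linear bound gives \eqref{lower} and the necessity of \eqref{M}. The concave bound gives the necessity of \eqref{L} and Theorem \ref{ThmDirichlet}. No coupling over many generations is involved, so the exponent $\frac12$ plays no special role.

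\begin{remark}\label{RemExamples}
\begin{itemize}
\item[a)] If $\E[Y]=1$ and $\PP(Y>y)\sim Cy^{-2}$, then by \cite[Theorem 1(ii)]{HM} the neutral model is in the domain of attraction of Kingman's coalescent and $\rho_N^2\sim2C\log N$. For $s_N=N^{-b}$ with $0<b<1$, Corollary \ref{CorInfinite}~a) shows that $\pi_N$ exceeds Haldane's value asymptotically by the factor $1/b$. This answers the third problem from the Introduction.
\item[b)] In an example from \cite[Section 3]{strong}, a uniformly chosen individual gets weight $N^{-\gamma}$, where $0<\gamma<\frac12$, and the others share the rest equally. It is shown there that \eqref{Haldane} fails for $s_N=N^{-b}$ with $b>2\gamma$. Here $c_N\sim N^{-2\gamma}$, and asymptotically all of $\rho_N^2$ comes from the value $\xi_N=N^{1-\gamma}$. So by Theorem \ref{ThmHaldane}, Haldane's formula holds exactly for $\gamma<b<2\gamma$.
\end{itemize}
\end{remark}

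\section{Auxiliary results}

We use the functions
\[
h(n):=\sum_{j=1}^{n-1}\frac1j\quad(n\ge1),\qquad
\psi(v):=\int_0^1(1-e^{-vu})\,du=1-\frac{1-e^{-v}}v\quad(v\ge0).
\]
The function $\psi$ is strictly increasing, concave and less than $1$, with $\psi(0)=0$, $\psi'(0)=\frac12$ and $\psi(1)=1/e$. Note that $\Psi(x)=\E[Y\psi(xY)]$. Its analogue for a general paintbox is
\[
\Psi_N(x):=\E[\xi_N\psi(x\xi_N)].
\]
Both $\Psi$ and $\Psi_N$ are continuous, strictly increasing and concave on $[0,\infty)$, and vanish at $0$.

\subsection{Occupancy inequalities}

In this subsection $w=(w_1,\dots,w_N)$ is a fixed probability vector and $q:=\sum_iw_i^2$. We throw $n\ge1$ balls independently into the boxes according to $w$. Let $n_i$ be the number of balls in box $i$, and put
\[
I_i:=\1_{\{n_i\ge1\}},\qquad K=K_n:=\sum_iI_i,\qquad V:=\sum_iw_iI_i .
\]

\begin{lemma}\label{LemOcc}
\begin{itemize}
\item[a)] $\E[V/K]\le q$. If $n\ge3$ and equality holds, then all non-zero $w_i$ are equal.
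\item[b)] $\E[K]\,\E[1/K]\le1+q$.
\item[c)] $\E[1/K]\le1/n+q$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $\mathcal O$ be the set of occupied boxes. Expanding the products shows that
\begin{equation}\label{Cheb}
\frac1n\sum_iw_in_i-\frac VK=\frac1{2nK}\sum_{i,j\in\mathcal O}(w_i-w_j)(n_i-n_j).
\end{equation}
The left side has expectation $q-\E[V/K]$. Condition on $\mathcal O$ and take $i,j\in\mathcal O$ with $w_i>w_j$. Condition further on all $n_l$ with $l\ne i,j$, which determines $r:=n_i+n_j$. Then $n_i$ takes the value $a\in\{1,\dots,r-1\}$ with probability proportional to $\binom raw_i^aw_j^{r-a}$. Each such $a>r/2$ is strictly more likely than $r-a$. So the conditional mean of $n_i-n_j$ is non-negative, and it is positive if $r\ge3$.

Hence every summand in \eqref{Cheb} has non-negative mean given $\mathcal O$, which proves the inequality. If $n\ge3$ and $w_i>w_j>0$, the event $\{\mathcal O=\{i,j\}\}$ has positive probability and makes a positive contribution.

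b) We may assume that all $w_i<1$, since otherwise $K=1$. Remove the balls from box $i$ and throw them again, independently, choosing box $j\ne i$ with probability $w_j/(1-w_i)$. Let $K^{(i)}$ be the resulting number of occupied boxes. It has the law of $K$ given $I_i=0$. Since $\sum_iI_i/K=1$,
\[
\E[K]\,\E\Big[\frac1K\Big]-1
=\sum_i\Big(\E\Big[\frac{1-I_i}K\Big]-\E[1-I_i]\,\E\Big[\frac1K\Big]\Big)
=\sum_i(1-w_i)^n\,\E\Big[\frac1{K^{(i)}}-\frac1K\Big].
\]
We always have $K^{(i)}\ge K-1$. Equality requires that $I_i=1$, that $K\ge2$, and that the first ball thrown again lands in an occupied box. Given an original configuration with $I_i=1$, this last event has probability $(V-w_i)/(1-w_i)$. As $\sum_iI_i(V-w_i)=(K-1)V$, the sum above is at most
\[
\E\Big[\sum_i\frac{I_i(V-w_i)}{K(K-1)};\ K\ge2\Big]=\E\Big[\frac VK;\ K\ge2\Big]\le q .
\]

c) By Cauchy-Schwarz, $1/K\le n^{-2}\sum_in_i^2$, and $\E[\sum_in_i^2]=n+n(n-1)q$.
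\end{proof}

Define
\[
D_w(n):=h(n)-\E[h(K_n)],\qquad
L_w(x):=\sum_iw_i\big(1-\psi(xw_i)\big)=\frac1x\sum_i(1-e^{-xw_i}),\quad x>0 .
\]
The function $L_w(x)=\sum_iw_i\int_0^1e^{-xw_iu}du$ is a Laplace transform, so $-\log L_w$ is concave by H\"older's inequality. For $v\in[0,1]$ we have $1\ge(1-v)^ne^{nv}\ge(1-v^2)^n\ge1-nv^2$, and therefore $0\le e^{-nv}-(1-v)^n\le nv^2$. Summing over the boxes gives
\begin{equation}\label{meanK}
nL_w(n)\le\E[K_n]\le n\big(L_w(n)+q\big).
\end{equation}

\begin{lemma}[Loss of harmonic numbers]\label{LemHarmonic}
We have $D_w(1)=0$, and for all $n\ge1$
\[
\text{a)}\quad D_w(n)\le\frac{nq}2,\qquad\qquad
\text{b)}\quad D_w(n)\le-\log L_w(n)+2q .
\]
\end{lemma}

\begin{proof}
Since $K_1=1$, we have $D_w(1)=0$.

a) For $n\in\{2,3\}$, the quantity $(n-1)(h(n)-h(K))$ is the number of pairs of balls that share a box. Its mean is $\binom n2q$, so a) holds with equality.

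Let $n\ge4$. On the simplex, $nq/2-D_w(n)$ agrees with the polynomial
\[
Q(w):=\frac n2\sum_iw_i^2+\sum_{i_1,\dots,i_n}w_{i_1}\cdots w_{i_n}\,h\big(\#\{i_1,\dots,i_n\}\big)-h(n).
\]
Let $w$ minimise $Q$ over the simplex. We first show that $w$ is uniform on its support. With $I_i$, $K$ and $V$ referring to $n-1$ balls,
\[
\frac1n\frac{\partial Q}{\partial w_i}(w)=w_i+\E\Big[h(K)+\frac{1-I_i}K\Big].
\]
At a minimiser these derivatives agree for all $i$ in the support of $w$. Thus $w_i-\E[I_i/K]$ is constant on the support. Its sum over the support is $1-1=0$, so $w_i=\E[I_i/K]$. Multiplying by $w_i$ and summing gives $q=\E[V/K]$. Since $n-1\ge3$, Lemma \ref{LemOcc}~a) shows that $w$ is uniform on its support.

It remains to treat $r$ equally likely boxes, for which $q=1/r$. Adding the balls one at a time gives
\[
\E[h(K_n)]=\sum_{j=1}^{n-1}\E\Big[\frac{1-K_j/r}{K_j}\Big]=\sum_{j=1}^{n-1}\Big(\E\Big[\frac1{K_j}\Big]-\frac1r\Big).
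\]
By symmetry between the boxes, $\E[1/K_j]$ is the probability that the first of $j$ balls lies in the occupied box with the largest label. For $j\ge2$ this gives
\[
\E\Big[\frac1{K_j}\Big]=\frac1r\sum_{l=1}^r\Big(\frac lr\Big)^{j-1}\ge\frac1j+\frac1{2r},
\]
because the trapezoidal rule does not underestimate the integral of the convex function $u^{j-1}$ over $[0,1]$. Hence
\[
\E[h(K_n)]\ge1-\frac1r+\sum_{j=2}^{n-1}\Big(\frac1j-\frac1{2r}\Big)=h(n)-\frac n{2r}.
\]
So the minimum of $Q$ is non-negative.

b) Summing $\frac1j\le\log\frac{j+1}j+\frac1j-\frac1{j+1}$ over $K\le j<n$ gives $h(n)-h(K)\le\log\frac nK+\frac1K-\frac1n$. By Jensen's inequality and Lemma \ref{LemOcc}~c) and b),
\[
D_w(n)\le\log\big(n\,\E[1/K]\big)+q\le\log\frac n{\E[K]}+\log(1+q)+q .
\]
The first inequality in \eqref{meanK} completes the proof.
\end{proof}

\subsection{The ancestral selection process in equilibrium}

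From now on we often drop the index $N$ from $s_N$, $c_N$, $t_N$, $\rho_N$ and $\xi_N$. Let $\mu_N$ be a stationary distribution of the CASP; one exists because the state space is finite. Let $A$ have law $\mu_N$, let $H$ arise from $A$ by a branching step, and let $A'$ arise from $H$ by a coalescence step with paintbox $\W$. Then $A'$ has law $\mu_N$, and $\W$ is independent of $(A,H)$. Let
\[
F_k(a):=1-\binom{N-k}a\Big/\binom Na
\]
be the probability that a uniform $a$-subset of $\{1,\dots,N\}$ meets $\{1,\dots,k\}$. The following representation is due to \cite[Theorem 3.1 and Corollary 3.3]{weak}. We include a short proof.

\begin{lemma}[Duality]\label{LemDual}
We have $\pi_N(k)=\E[F_k(A)]$. In particular, $\pi_N=\E[A]/N$.
\end{lemma}

\begin{proof}
By \eqref{Pk}, $1-P_k=\sum_{j\ge1}(1-s)s^{j-1}(1-B_k)^j$. The formula for the factorial moments of the binomial distribution therefore gives
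\[
\E[1-F_{X_1}(a)\mid X_0=k]=\E[(1-P_k)^a]=\E[(1-B_k)^H\mid A=a].
\]
The right side is the conditional probability that the boxes $1,\dots,k$ stay empty. By exchangeability, the set of occupied boxes is uniform given its size, so this probability equals $\E[1-F_k(A')\mid A=a]$. Averaging over $\mu_N$ shows that $k\mapsto\E[F_k(A)]$ is harmonic for $(X_g)$. This function equals $0$ at $k=0$ and $1$ at $k=N$, and absorption is certain.
\end{proof}

Since $\E[H]=\E[A]/(1-s)$, it is convenient to put
\begin{equation}\label{notation}
\theta=\theta_N:=\frac{\pi_N}{1-s},\qquad m:=\E[H]=N\theta\ge1,\qquad
\sigma:=-\log(1-s),\qquad\lambda_N:=\frac{2s}c .
\end{equation}

\begin{lemma}[Balance relations]\label{LemBalance}
We have
\begin{align}
\E[H\,\Psi_N(H/N)]&\le(s+c)\,m,\label{bal1}\\
\E[D_\W(H)]&=\sigma,\label{bal2}\\
\PP(A\le j<A')&=\PP(A'\le j<A),\qquad j\ge1.\label{bal3}
\end{align}
\end{lemma}

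\begin{proof}
By exchangeability, $\E[L_\W(n)]=1-\Psi_N(n/N)$. So \eqref{meanK} gives
\[
(1-s)m=\E[A']\le\E\big[H\big(1-\Psi_N(H/N)+c\big)\big],
\]
which is \eqref{bal1}.

Given $A=a$, the variable $H$ is distributed as a rate one Yule process at time $\sigma$ started from $a$. In state $n$ this process jumps at rate $n$, and a jump increases $h$ by $1/n$. The mean of $h$ therefore grows at rate one, and $\E[h(H)]=\E[h(A)]+\sigma$. As $\E[h(A)]=\E[h(A')]=\E[h(H)]-\E[D_\W(H)]$, we obtain \eqref{bal2}.

Finally, \eqref{bal3} follows from $\PP(A\le j)=\PP(A'\le j)$.
\end{proof}

\subsection{Estimates on the paintbox}

\begin{lemma}[The Lindeberg condition]\label{LemLindeberg}
\begin{itemize}
\item[a)] If \eqref{L} holds, then $\Psi_N(zt_N)\sim z(s_N+c_N)/2$ for every $z>0$.
\item[b)] If $s_N=O(c_N)$, then \eqref{L} is equivalent to $d_N=o(c_N)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By concavity of $\psi$, for every $\eps>0$,
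\[
\frac{\psi(\eps)}\eps\,zt\,\E[\xi^2;\ zt\xi\le\eps]\le\Psi_N(zt)\le\frac{zt\rho^2}2=\frac{z(s+c)}2 .
\]
Apply \eqref{L} and then let $\eps\to0$.

b) Here $Nt=1+s/c$ is at least $1$ and bounded, and $t\xi=NtW_1$. So \eqref{L} says that $W_1\to0$ in probability under the measures $\rho^{-2}\xi^2\,d\PP$. Since $0\le W_1\le1$, this is equivalent to $\rho^{-2}\E[\xi^2W_1]=d_N/c_N\to0$.
\end{proof}

\begin{lemma}[Dirichlet-type weights]\label{LemDirichlet}
Let the weights be of Dirichlet type with $\E[Y]=1$.
\begin{itemize}
\item[a)] $\rho_N^2\to\E[Y^2]\in[1,\infty]$. If the limit is finite, then $(\xi_N^2)$ is uniformly integrable.
\item[b)] Each of $N^{-1}$, $N^{-1}\E[(Y\wedge N)^2]$ and $c_N$ is $O(\Psi(1/N))$.
\end{itemize}
\end{lemma}

\begin{proof}
We truncate as in \cite[Section 4.2]{strong}. Choose $y_0$ with $\E[Y\wedge y_0]>\frac12$. By Hoeffding's inequality for the variables $Y_i\wedge y_0$, the event $G_N:=\{Y_2+\dots+Y_N\le N/2\}$ has exponentially small probability. Moreover,
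\begin{equation}\label{xibound}
\xi_N^2\le4(Y_1\wedge N)^2+N^2\1_{G_N}.
\end{equation}

a) By the law of large numbers, $\xi_N\to Y_1$ almost surely. If $\E[Y^2]<\infty$, then \eqref{xibound} gives uniform integrability and hence the limit. Otherwise use Fatou's lemma.

b) Concavity gives $\Psi(1/N)\ge\Psi(1)/N$ and $\psi(v)\ge(v\wedge1)/e$. The latter implies
\[
N^{-1}\E[(Y\wedge N)^2]\le\E\big[Y\big((Y/N)\wedge1\big)\big]\le e\,\Psi(1/N).
\]
The bound on $c_N=\rho_N^2/N$ now follows from \eqref{xibound}.
\end{proof}

\section{Proof of the main results}\label{SecProofs}

\subsection{Bounds for a fixed population size}

All three theorems rest on the next proposition, in which we use the notation \eqref{notation}.

\begin{proposition}\label{PropKey}
For every $N$, every paintbox and every $s\in(0,1)$,
\begin{align}
\Psi_N(\theta)&\le s+c,\label{key1}\\
2\sigma/c&\le m-(1-s)\mu_N(1),\label{key2}\\
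\sigma&\le\E[-\log L_\W(m)]+2c.\label{key3}
\end{align}
\end{proposition}

\begin{proof}
The function $x\Psi_N(x)=\E[e^{-x\xi}-1+x\xi]$ is convex. So \eqref{key1} follows from \eqref{bal1} by Jensen's inequality.

By \eqref{bal2}, Lemma \ref{LemHarmonic}~a) and the independence of $H$ and $\W$, we have $\sigma\le\frac c2\E[H;H\ge2]$. Since $\PP(H=1)=(1-s)\mu_N(1)$, this is \eqref{key2}.

In the same way Lemma \ref{LemHarmonic}~b) gives $\sigma\le\E[-\log L_\W(H)]+2c$. Jensen's inequality, applied given $\W$ to the concave function $-\log L_\W$, yields \eqref{key3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropExplicit}]
By \eqref{key2}, $\theta\ge2\sigma/(Nc)\ge2s/\rho^2$, which is \eqref{lower}.

The inequality $\tanh(v/2)\le v/2$ can be rewritten as $\psi(v)\ge v/(2+v)$. Together with \eqref{key1} and Jensen's inequality under $\rho^{-2}\xi^2\,d\PP$, it gives
\[
s+c\ge\theta\,\E\Big[\frac{\xi^2}{2+\theta\xi}\Big]\ge\frac{\theta\rho^2}{2+\kappa_N\theta\rho^2}.
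\]
Solving for $\theta$ yields \eqref{upper}.

If $\E[\xi_N^3]$ is bounded, then so are $\kappa_N$ and $Nc$. The last assertion follows from \eqref{lower} and \eqref{upper} when $\kappa_N(s+c)\le\frac12$. Otherwise $s^2+N^{-1}$ is bounded away from zero, and the assertion is trivial.
\end{proof}

\subsection{Haldane's formula}

\begin{proof}[Proof of Theorem \ref{ThmHaldane}]
Since $s\to0$, we have $\sigma\sim s$. Moreover, \eqref{Haldane} is equivalent to $\theta\sim2s/\rho^2$, and also to $m\sim\lambda_N$.

\medskip\noindent\emph{Part 1: \eqref{M} and \eqref{L} are sufficient.}
Assume \eqref{L} and let $z>2$. By Lemma \ref{LemLindeberg}~a) and \eqref{key1}, $\Psi_N(zt)>s+c\ge\Psi_N(\theta)$ for large $N$. Since $\Psi_N$ is increasing, we conclude that
\begin{equation}\label{thetat}
\limsup\theta_N/t_N\le2 .
\end{equation}
Under \eqref{M} we have $t\sim s/\rho^2$, so \eqref{thetat} and \eqref{lower} give \eqref{Haldane}.

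\medskip\noindent\emph{Part 2: \eqref{M} is necessary.}
Assume \eqref{Haldane}, and suppose that $\lambda_N$ is bounded along a subsequence. Along it, $m$ is bounded and $m-2\sigma/c\to0$. By \eqref{key2}, $\mu_N(1)\to0$.

The event $\{A\le j<A'\}$ requires $H>A$, so its probability is at most $js\sum_{a\le j}\mu_N(a)$. The event $\{A'\le j<A\}$ occurs if $A=H=j+1$ and the first two balls share a box. Hence \eqref{bal3} gives
\[
(1-s)^{j+1}\mu_N(j+1)\le\frac{j\lambda_N}2\sum_{a\le j}\mu_N(a).
\]
By induction, $\mu_N(j)\to0$ for every $j$. This contradicts $\E[A]\le m=O(1)$.

\medskip\noindent\emph{Part 3: \eqref{L} is necessary.}
Assume \eqref{Haldane}, so that \eqref{M} holds by Part 2. The function
\[
\chi(v):=-\log(1-\psi(v))=-\log\int_0^1e^{-vu}\,du=\frac v2-\log\frac{\sinh(v/2)}{v/2}
\]
is concave, with $\chi(0)=0$ and $\chi(v)<v/2$ for $v>0$. Given $\eps>0$, put $\delta:=\frac12-\chi(\eps)/\eps>0$. Then $\chi(v)\le v/2-\delta v\1_{\{v>\eps\}}$ for all $v\ge0$.

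By convexity of $-\log$, we have $-\log L_\W(m)\le\sum_iW_i\chi(mW_i)$. So \eqref{key3} gives
\[
\sigma-2c\le\E[\xi\chi(\theta\xi)]\le\frac{\theta\rho^2}2-\delta\theta\,\E[\xi^2;\ \theta\xi>\eps].
\]
Now $\sigma-2c\sim s\sim\theta\rho^2/2$, and therefore $\E[\xi^2;\theta\xi>\eps]=o(\rho^2)$. Since $\theta\sim2t$, we have $t\le\theta$ for large $N$, and \eqref{L} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFinite}]
We have $\rho_N^2\ge1$ and $t_N\le s_N+1/N\to0$, so uniform integrability implies \eqref{L}. It also implies that $\rho_N^2$ is bounded, so \eqref{M} is equivalent to $Ns_N\to\infty$. Apply Theorem \ref{ThmHaldane}, and apply Lemma \ref{LemDirichlet}~a) to $Y/\E[Y]$.
\end{proof}

\subsection{Kimura's formula}

We first compare sampling with and without replacement. For $x=k/N$ put $f_x(a):=1-(1-x)^a$. Then, for $1\le a\le N$,
\begin{equation}\label{sampling}
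\Big(1-\frac a{2N}\Big)F_k(a)\le f_x(a)\le F_k(a)\le1\wedge ax .
\end{equation}
Indeed, $f_x(a)=\E[F_k(J)]$, where $J\le a$ is the number of distinct values among $a$ independent uniform draws from $\{1,\dots,N\}$. The increments $F_k(a+1)-F_k(a)=\binom{N-a-1}{k-1}/\binom Nk$ are non-negative and non-increasing, and $F_k(0)=0$. Hence $\frac JaF_k(a)\le F_k(J)\le F_k(a)$. Together with $\E[J]\ge a-\binom a2/N$ this gives the first two inequalities. The third is a union bound.

Let $p_\lambda(a):=\lambda^a/(a!\,(e^\lambda-1))$, $a\ge1$, be the Poisson law conditioned to be positive, and let $p_0$ be the point mass at $1$. This law is the known equilibrium of the classical ancestral selection graph, see \cite{Mano}. Kimura's expression is
\begin{equation}\label{KimPois}
u_N(x):=\frac{1-e^{-\lambda_Nx}}{1-e^{-\lambda_N}}=\sum_{a\ge1}p_{\lambda_N}(a)f_x(a)\ge x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmKimura}]
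By passing to subsequences, we may assume in both directions that $\lambda_N\to\lambda\in[0,\infty]$.

Assume \eqref{L} and put $Z_N:=H/(Nt)=H/(1+\lambda_N/2)$. Then \eqref{bal1} reads
\begin{equation}\label{Zbal}
\E\Big[Z_N\,\frac{\Psi_N(tZ_N)}{s+c}\Big]\le\E[Z_N]=\frac\theta t .
\end{equation}
The bound \eqref{thetat} used only \eqref{L}. Combining it with \eqref{Zbal} and Lemma \ref{LemLindeberg}~a), we get $\limsup\E[Z_N;Z_N>z]\le4/z$ for all $z>0$. Thus $(Z_N)$ is uniformly integrable.

\medskip\noindent\emph{Part 1: $\lambda=\infty$.}
By Theorem \ref{ThmHaldane}, $\E[Z_N]\to2$. By monotonicity, the convergence $\Psi_N(zt)/(s+c)\to z/2$ is uniform on bounded intervals. So \eqref{Zbal} gives $\limsup\E[Z_N^2;Z_N\le z]\le4$ for every $z$. Every limit in distribution of $(Z_N)$ therefore has mean $2$ and second moment at most $4$. It follows that $Z_N\to2$ in probability, and hence in $L^1$. Since $H-A\ge0$ has mean $sm=o(\lambda_N)$, we obtain
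\begin{equation}\label{LLN}
A/\lambda_N\to1\quad\text{in }L^1 .
\end{equation}

Take any sequence $k=k_N\in\{1,\dots,N\}$, and put $x:=k/N$ and $y_N:=\lambda_Nx$. It suffices to show that $\pi_N(k)\sim1-e^{-y_N}$. We may assume that $y_N$ either tends to infinity or stays bounded. We claim that in both cases
\[
R_N:=\frac{F_k(A)}{1-e^{-y_N}}\to1\quad\text{in probability}.
\]
If $y_N\to\infty$, this follows from $1\ge F_k(A)\ge1-e^{-Ax}$ and \eqref{LLN}. If $y_N$ is bounded, then $x\to0$, so $-A\log(1-x)/y_N\to1$ and $f_x(A)/(1-e^{-y_N})\to1$ in probability. Also $A/N\to0$ in probability, because $\lambda_N/N\le2s$. The claim then follows from \eqref{sampling}.

Since $1\wedge y\le2(1-e^{-y})$, \eqref{sampling} also gives $R_N\le2(1\vee A/\lambda_N)$, which is uniformly integrable by \eqref{LLN}. Hence $\E[R_N]\to1$, and Lemma \ref{LemDual} yields \eqref{Kimura}.

\medskip\noindent\emph{Part 2: $\lambda<\infty$.}
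Now $s=O(c)$, and $d_N=o(c)$ by Lemma \ref{LemLindeberg}~b). By Cauchy-Schwarz,
\[
c^2\le\E\Big[\Big(\sum_iW_i^2\Big)^2\Big]\le d_N ,
\]
so in particular $c\to0$. Throw a fixed number $n$ of balls according to $\W$. For two different pairs of balls, the probability that each pair shares a box is at most $d_N$. By the Bonferroni inequalities,
\[
\PP(K_n\le n-1)=\binom n2c+o(c),\qquad\PP(K_n\le n-2)=o(c).
\]

Fix $j$ and consider \eqref{bal3}. On its left side, the event $\{H\ge A+2\}$ contributes $O(s^2)=o(c)$. The only other possibility is $A=j$ and $H=A'=j+1$, which contributes $js\mu_N(j)+o(c)$. On the right side, the event $\{H\ge j+2\}$ contributes at most $\PP(K_{j+2}\le j)=o(c)$. The only other possibility is $A=H=j+1$, which contributes $\binom{j+1}2c\,\mu_N(j+1)+o(c)$. Therefore
\[
\mu_N(j+1)=\frac\lambda{j+1}\,\mu_N(j)+o(1).
\]

The variables $A\le H=(1+\lambda_N/2)Z_N$ are uniformly integrable. So $\mu_N\to p_\lambda$ with convergence of the means, and the same is true of $p_{\lambda_N}$. By Scheff\'e's lemma, $\sum_aa\,|\mu_N(a)-p_{\lambda_N}(a)|\to0$. Uniform integrability and $A\le N$ also give $\E[A^2]/N\to0$. By Lemma \ref{LemDual}, \eqref{sampling} and \eqref{KimPois}, for all $k$ and $x=k/N$,
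\[
\frac{|\pi_N(k)-u_N(x)|}{u_N(x)}\le\frac{\E[A^2]}{2N}+\sum_{a\ge1}a\,|\mu_N(a)-p_{\lambda_N}(a)| .
\]
The right side does not depend on $k$ and tends to $0$, which proves \eqref{Kimura}.

\medskip\noindent\emph{Part 3: the converse.}
Instead of \eqref{L}, assume now \eqref{Kimura} and $\lambda>0$. If $\lambda=\infty$, the case $k=1$ of \eqref{Kimura} gives \eqref{Haldane}, and \eqref{L} follows from Theorem \ref{ThmHaldane}.

Let $\lambda<\infty$. Fix $x\in(0,1)$ and take $k=\lceil xN\rceil$. Then $1-F_k(a)\le(1-x)^a$, and $1-F_k(a)\to(1-x)^a$ for each $a$. Hence
\[
\E[(1-x)^A]=1-\pi_N(k)+o(1)\to\sum_ap_\lambda(a)(1-x)^a ,
\]
and so $\mu_N\to p_\lambda$ pointwise. Relation \eqref{bal3} with $j=1$ gives
\[
s\mu_N(1)\ge(1-s)^2c\,\mu_N(2)+(1-s)^3d_N\,\mu_N(3).
\]
Divide by $c$. Since $\frac\lambda2p_\lambda(1)=p_\lambda(2)$ and $p_\lambda(3)>0$, we get $d_N=o(c)$. By Lemma \ref{LemLindeberg}~b) this is \eqref{L}.
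\end{proof}

\subsection{Dirichlet-type weights with finite mean}

\begin{proof}[Proof of Theorem \ref{ThmDirichlet}]
By concavity, $(1-s)\Psi(\theta)\le\Psi(\pi_N)\le\Psi(\theta)$. So it suffices to show that $\Psi(\theta)\sim s$. By assumption, the three quantities in Lemma \ref{LemDirichlet}~b) are $o(s)$. Fix $\eps\in(0,1)$.

\medskip\noindent\emph{Part 1: upper bound.}
The event $\{Y_2+\dots+Y_N\le(1+\eps)N\}$ is independent of $Y_1$, and its probability tends to $1$. If it occurs and $Y_1\le\eps N$, then $\xi\ge Y_1/(1+2\eps)$. By \eqref{key1} and the concavity of $\psi$,
\[
s+c\ge\Psi_N(\theta)\ge\frac{1-o(1)}{(1+2\eps)^2}\,\E[Y\psi(\theta Y);\ Y\le\eps N].
\]
The omitted part of $\Psi(\theta)$ is at most $\E[Y;Y>\eps N]\le\Psi(1/N)/\psi(\eps)=o(s)$. As $\eps$ is arbitrary, $\limsup\Psi(\theta)/s\le1$. In particular, $\theta\to0$.

\medskip\noindent\emph{Part 2: lower bound.}
We estimate the right side of \eqref{key3}. Put
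\[
\theta':=(1+\eps)\theta,\qquad
U_i:=Y_i\big(1-\psi(\theta'Y_i)\big)=\frac{1-e^{-\theta'Y_i}}{\theta'},\qquad
u:=\E[U_1]=1-\Psi(\theta')\to1 .
\]
Since $\theta'\ge1/N$, we have $U_i\le Y_i\wedge N$. Let $\bar Y$ and $\bar U$ be the averages of the $Y_i$ and $U_i$ over $i\le N$, and let $E_N:=\{\bar U\ge1/(1+\eps)\}$.

Choose $\delta>0$ so small that the bounded variables $(1-e^{-\delta Y_i})/\delta$ have mean larger than $1/(1+\eps)$. They are at most $U_i$ as soon as $\theta'\le\delta$. By Hoeffding's inequality, $\PP(E_N^c)$ is therefore exponentially small in $N$.

On $E_N$ we have $\bar Y\ge1/(1+\eps)$, so $mW_i=\theta Y_i/\bar Y\le\theta'Y_i$ and
\[
L_\W(m)\ge\sum_iW_i\big(1-\psi(\theta'Y_i)\big)=\bar U/\bar Y .
\]
Put $\Delta:=\bar U/u-1$. On $E_N$ we have $\Delta\ge-\frac12$, and hence $-\log(1+\Delta)\le-\Delta+\Delta^2$. Thus, on $E_N$,
\[
-\log L_\W(m)\le T:=(\bar Y-1)-\log u-\Delta+\Delta^2 .
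\]
On $E_N^c$ we use the bounds $T\ge-2$ and $L_\W(m)\ge1-\psi(m)\ge1/(1+m)$, which always hold. Since $\E[\bar Y]=1$ and $\E[\Delta]=0$, we obtain
\[
\E[-\log L_\W(m)]\le-\log u+\frac{\E[(Y\wedge N)^2]}{Nu^2}+\big(2+\log(1+m)\big)\PP(E_N^c).
\]
The last two terms are $o(s)$, by Lemma \ref{LemDirichlet}~b) and because $m\le N/(1-s)$. Moreover, $-\log u\sim\Psi(\theta')\le(1+\eps)\Psi(\theta)$. So \eqref{key3} gives $s\le(1+\eps+o(1))\Psi(\theta)+o(s)$. As $\eps$ is arbitrary, $\liminf\Psi(\theta)/s\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorInfinite}]
a) The function $y^2\PP(Y>y)$ is bounded. Splitting the integral in \eqref{Psi} at $y=1/x$ therefore gives
\[
\Psi(x)=x\int_0^{1/x}y\,\PP(Y>y)\,dy+O(x)\sim Cx\log(1/x)\qquad\text{as }x\to0 .
\]
Theorem \ref{ThmDirichlet} applies and yields $C\pi_N\log(1/\pi_N)\sim s_N$. Taking logarithms shows that $\log\pi_N\sim\log s_N$, which gives the first equivalence. The second follows from $\rho_N^2\sim2C\log N$, see Remark \ref{RemExamples}~a).

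b) Substituting $v=xy$ in \eqref{Psi} and using dominated convergence, we get
\[
\Psi(x)\sim Cx^{\alpha-1}\int_0^\infty(1-e^{-v})v^{-\alpha}\,dv=\frac{C\,\Gamma(2-\alpha)}{\alpha-1}\,x^{\alpha-1}.
\]
The claim follows from Theorem \ref{ThmDirichlet}.

c) By Lemma \ref{LemDirichlet}~a), $\rho_N\to\infty$. Take $s_N:=\Psi(1/\rho_N)^{1/2}$. Then $s_N\to0$ and $s_N\gg\Psi(1/\rho_N)\ge\Psi(1/N)$, so \eqref{M} holds by Lemma \ref{LemDirichlet}~b). By Theorem \ref{ThmDirichlet}, $\Psi(\pi_N)\ge\Psi(1/\rho_N)$ for large $N$. Hence $\pi_N\rho_N^2/s_N\ge\rho_N/s_N\to\infty$.
\end{proof}

\section{Discussion}

For Cannings models with a paintbox and $s_N\to0$, Haldane's formula can fail for only two reasons. Either genetic drift is at least as fast as selection, or a non-negligible part of the variance comes from families so large that one of them can establish the mutant. In both cases the fixation probability is larger than $2s_N/\rho_N^2$. The ranges of moderately weak and moderately strong selection, which required different methods in \cite{weak} and \cite{strong}, are governed by the same criterion.

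The criterion also explains why a Kingman genealogy is not sufficient. M\"ohle's condition controls families whose size is of order $N$, whereas the fate of a beneficial mutant is decided at the smaller scale $1/\pi_N$. For $\PP(Y>y)\sim Cy^{-2}$, the families up to this scale contribute about $2C\log(1/s_N)$ to the total variance $2C\log N$. The ratio of these two numbers is the correction factor in Corollary \ref{CorInfinite}~a). Among Dirichlet-type weights with finite mean, Corollaries \ref{CorFinite} and \ref{CorInfinite}~c) show that Haldane's formula holds throughout the moderate regime if and only if $\E[Y^2]<\infty$.

Two questions lie outside our results. First, when Haldane's formula fails, we identify the asymptotics of $\pi_N$ only in special cases. Relation \eqref{PsiEq} does not determine $\pi_N$ up to a factor $1+o(1)$ if $\Psi$ is slowly varying, and it does not cover $\E[Y]=\infty$. These cases include tails of index $\alpha=1$, which lead to the Bolthausen-Sznitman coalescent \cite{HM}. Second, Cannings models without a paintbox are not covered, since both the selection mechanism \eqref{Pk} and the dual process are defined through the weights.

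\end{document}
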